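\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\parskip\smallskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\bP{\mathbb P}
\def\bE{\mathbb E}
\def\bB{\mathbb B}
\def\C{\mathcal C}
\def\V{\mathcal V}
\def\cU{\mathcal U}
\def\cE{\mathcal E}
\def\cD{\mathcal D}
\def\cG{\mathcal G}
\def\cO{\mathcal O}
\def\eps{\varepsilon}
\def\1{\mathbf 1}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\Per}{Per}

\begin{document}
\title{\bf Optimal extraction of capacity\\ and sharp folding estimates for random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
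\maketitle

\begin{abstract}
Asselah and Schapira showed that a finite union of balls in $\Z^d$, $d\ge3$, can be thinned until its capacity is additive up to a constant, while a fixed fraction of that capacity is retained. We show that any fraction $1-\eps$ can be retained, and we find the price. For single sites the constants are optimal for every $\eps$, and the estimates hold pointwise. For balls, the dependence on $\eps$ is optimal uniformly in the radius. A counting version of the extraction then replaces the logarithmic hypothesis of their folding theorem by the exact threshold. It also gives the exact exponential rate of folding, and shows that the folding region is asymptotically a Euclidean ball.

\medskip\noindent MSC \emph{subject classifications.} 60G50, 60F10, 60J45.
\end{abstract}

\section{Introduction}

Let $\{S_n\}$ be simple random walk on $\Z^d$, $d\ge3$, with law $\bP_x$ when started at $x$, and write $\bP=\bP_0$. We denote by $H_\Lambda$ and $H^+_\Lambda$ the hitting and return times of a finite set $\Lambda$, by $G$ the Green function, and we set $g=G(0)$. The capacity of $\Lambda$ is
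\[
\capa(\Lambda)=\sum_{x\in\Lambda}\bP_x(H_\Lambda^+=\infty).
\]
For $r\ge1$, let $B_r(x)=\{z\in\Z^d:\|z-x\|<r\}$ and $B_r(\C)=\bigcup_{x\in\C}B_r(x)$. Asselah and Schapira \cite[Theorem 1.1]{AS} proved that, for some small $\alpha=\alpha(d)>0$, every finite $\C$ has a subset $U$ with
\begin{equation}\label{AS}
\capa(B_r(U))\ge\alpha\, r^{d-2}|U|\qquad\text{and}\qquad r^{d-2}|U|\ge\alpha\capa(B_r(\C)).
\end{equation}
This retains a fraction $\alpha^2$ of the capacity. Our main results give the trade-off between the fraction retained and the size of $U$. We begin with $r=1$, where it can be found exactly.

\begin{theorem}\label{thm-points}
For any finite $\Lambda\subset\Z^d$ and any $\eps\in(0,1)$, there is $U\subseteq\Lambda$ such that
\begin{align*}
(i)&\quad \bP_x(H_U^+=\infty)\ge\eps\,\bP_x(H_{\{x\}}^+=\infty)&&\text{for all }x\in U,\\
(ii)&\quad \bP_z(H_U<\infty)\ge(1-\eps)\,\bP_z(H_\Lambda<\infty)&&\text{for all }z.
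\end{align*}
In particular,
\begin{equation}\label{tradeoff}
\capa(U)\ge\eps\,|U|/g\qquad\text{and}\qquad\capa(U)\ge(1-\eps)\capa(\Lambda).
\end{equation}
In \eqref{tradeoff}, the pair $(\eps,1-\eps)$ cannot be replaced by any pair of positive numbers with sum larger than one.

Moreover, $(i)$ and $(ii)$ can be achieved for every reversible transient Markov chain on a countable set. With $\eps^2$ and $(1-\eps)^2$ in place of $\eps$ and $1-\eps$, they can be achieved for every transient Markov chain.
\end{theorem}

We also find that the best constant in \eqref{AS} for $r=1$ is $\alpha=(\sqrt{g^2+4}-g)/2$; see Remark \ref{rem-alpha}. For balls, which may overlap, there are two regimes.

\begin{theorem}\label{thm-balls}
There are positive constants $c$, $C$ and $C_0$, depending only on $d$, with the following property. For $\eps\in(0,1)$ and $r\ge1$, set
\[
\alpha(\eps,r)=\eps^{(d-1)/2}\quad\text{if }\eps r\ge C_0,\qquad \alpha(\eps,r)=\eps\, r^{2-d}\quad\text{otherwise}.
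\]
Then any finite $\C\subset\Z^d$ has a subset $U$ such that
\begin{align*}
(i)&\quad\capa(B_r(W))\ge c\,\alpha(\eps,r)\,r^{d-2}|W|&&\text{for all }W\subseteq U,\\
(ii)&\quad\bP_z(H_{B_r(U)}<\infty)\ge(1-\eps)\,\bP_z(H_{B_r(\C)}<\infty)&&\text{for all }z,
\end{align*}
and hence
\begin{equation}\label{retain}
\capa(B_r(U))\ge(1-\eps)\capa(B_r(\C)).
\end{equation}
If the mutual distances in $\C$ are at least $4r$, then $\alpha(\eps,r)$ can be replaced by $\eps$.

Conversely, let $\eps\le c$. Assume either that $\eps r\ge C_0$, or that $\eps r\le c$ and $r^2-1$ is a perfect square. Then there is a set $\C$ for which every $U\subseteq\C$ satisfying \eqref{retain} has $\capa(B_r(U))\le C\alpha(\eps,r)r^{d-2}|U|$.
\end{theorem}

Thus the best constant in $(i)$ that is valid for all $r$ is of order $\eps^{d-1}$. The choice $\eps=1/2$, together with subadditivity of capacity, gives back \eqref{AS}.

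We turn to the application to folding. Let $\ell_n(V)$ be the number of $k\in\{0,\dots,n\}$ with $S_k\in V$. For an integer $r\ge1$ and $\rho>0$, set $Q_r(x)=(x+[-r/2,r/2)^d)\cap\Z^d$ and
\[
\C_n(r,\rho)=\{x\in r\Z^d:\ell_n(Q_r(x))\ge\rho r^d\},\qquad \V_n(r,\rho)=\bigcup_{x\in\C_n(r,\rho)}Q_r(x).
\]
By \cite[Theorem 1.4]{AS}, the quantity $-\log\bP(|\C_n(r,\rho)|>L)$ is of order $\rho r^{d-2}L^{1-2/d}$ when $\rho r^{d-2}\ge C\log n$ and $n\ge C\rho r^dL$. To describe the true range of this estimate, let
\[
\lambda_r=-\lim_{j\to\infty}\frac1j\log\bP\big(\ell_\infty(Q_r(0))>j\big).
\]
This number is of order $r^{-2}$, and $\lambda_1=-\log(1-1/g)$. Our hypothesis is that, for some $\delta\in(0,1)$,
\begin{equation}\label{cond}
\lambda_r\,\rho r^d\ge(1+\delta)\log\frac n{r^2L}.
\end{equation}

\begin{theorem}\label{thm-range}
For $\delta\in(0,1)$ there are positive constants $c$ and $C$ such that the following holds. If the positive integers $n,r,L$ and the number $\rho$ satisfy \eqref{cond}, $\rho r^{d-2}\ge C$ and $n\ge C\rho r^dL$, then
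\begin{equation}\label{twosided}
\exp\big(-C\rho r^{d-2}L^{1-2/d}\big)\le\bP\big(|\C_n(r,\rho)|>L\big)\le\exp\big(-c\rho r^{d-2}L^{1-2/d}\big).
\end{equation}
If instead $\lambda_r\rho r^d\le(1-\delta)\log(n/(r^2L))$, then this probability tends to one as $\rho r^{d-2}\to\infty$, uniformly in the other parameters.
\end{theorem}

When $n$ is of order $\rho r^dL$, condition \eqref{cond} only asks that $\rho r^{d-2}$ exceed a constant, and no logarithm of $n$ remains.

Our last result identifies the constant in the exponent and the shape. Let $\omega_d$ be the volume of the unit ball of $\R^d$, and $\bB$ the closed centered ball of volume one. For $f\in L^{2d/(d-2)}(\R^d)$ with square integrable gradient, let $\cE(f)=\frac1{2d}\int|\nabla f|^2$. For $\theta\in(1,\infty]$, set
\[
J(\theta)=\inf\Big\{\cE(f):\ f\ge1\text{ on }\bB,\ \int f^2\le\theta\Big\}.
\]
In particular $J(\infty)=\frac{d-2}2\omega_d^{2/d}$ is the capacity of $\bB$.

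\begin{theorem}\label{thm-sharp}
Let $r,\rho,L$ depend on $n$ and satisfy \eqref{cond} for a fixed $\delta$. Assume that
\[
L\to\infty,\qquad\rho r^{d-2}\to\infty,\qquad\frac n{\rho r^dL}\to\theta\in(1,\infty].
\]
Then
\begin{equation}\label{rate}
\lim_{n\to\infty}\frac{\log\bP(|\C_n(r,\rho)|>L)}{\rho r^{d-2}L^{1-2/d}}=-J(\theta).
\end{equation}
Moreover, with $R_*=r(L/\omega_d)^{1/d}$, for every $\eps>0$,
\begin{equation}\label{shape}
\lim_{n\to\infty}\bP\Big(\min_{z\in\Z^d}|\V_n(r,\rho)\,\triangle\,B_{R_*}(z)|\le\eps r^dL\ \Big|\ |\C_n(r,\rho)|>L\Big)=1.
\end{equation}
\end{theorem}

\begin{remark}
In \cite{AS}, the folding region is shown to be ball-like in the sense that $\capa(\V_n)\le A|\V_n|^{1-2/d}$, which does not distinguish a ball from a cube. Statement \eqref{shape} determines the shape. It ignores $o(L)$ cubes, and so does not itself bound $\capa(\V_n)$. We do not determine the numerical constants in Theorem \ref{thm-balls}, and we make no claim of optimality for non-reversible chains.
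\end{remark}

\paragraph{Historical Account.}
The extraction theorem \eqref{AS} was designed to reduce the entropy in union bounds. It improved the covering estimates of \cite{AS17}, and it has been used for intersections of random walks \cite{AS20} and, by Sznitman, for random interlacements \cite{S}. To our knowledge, the results of \cite{AS} are the best previous ones on both questions studied here. The existence part of \eqref{tradeoff} is close to the classical comparison of capacity with transfinite diameter \cite{La}, whose proof we borrow in Remark \ref{rem-alpha}. That averaging argument gives no pointwise bounds.

On the side of local times, $\lambda_1$ governs the maximal local time by a theorem of Erd\H os and Taylor \cite{ET}, and the spectral formula for $\lambda_r$ is in \cite{CFRRS}. Laws of large numbers for level sets are in \cite{CFR}, and sharp deviations of the maximum were obtained recently by Li and Zheng \cite{LZ}. Chiarini and Nitzschner \cite{CN} prove variational lower bounds for bulk deviations of local observables. A ball also appears for the walk penalised by its range \cite{BC}, through the Faber--Krahn inequality. Here that role is played by the isocapacitary inequality, whose sharp stability is proved in \cite{DMM}. Other borrowed ideas are credited where they are used.

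Section \ref{sec-prelim} collects facts on capacity. Theorems \ref{thm-points} and \ref{thm-balls} are proved in Section \ref{sec-extract}. In Section \ref{sec-count} we show that there are many subsets to extract, which is what removes the logarithm. Theorems \ref{thm-range} and \ref{thm-sharp} are proved in Section \ref{sec-fold}.

\section{Preliminaries on capacity}\label{sec-prelim}

Constants $c,C$ may change from line to line. They depend only on $d$ unless stated otherwise, and $\asymp$ denotes equality up to such constants. We use the following facts from \cite{LL}: the asymptotics $G(z)=a_d\|z\|^{2-d}+O(\|z\|^{-d})$ and $\capa(B_r(0))\sim r^{d-2}/a_d$, the local central limit theorem, Harnack's inequality, and the formula
\begin{equation}\label{variational}
1/\capa(A)=\min\{\langle\mu,G\mu\rangle:\ \mu\text{ a probability on }A\}.
\end{equation}
Here $G\mu(z)=\sum_yG(z-y)\mu(y)$. The transition operator of the walk is denoted by $P$.

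For a finite set $A$, write
\[
h_A(z)=\bP_z(H_A<\infty),\qquad v_A=1-h_A,\qquad e_A(z)=\1_A(z)\,\bP_z(H_A^+=\infty).
\]
The last exit decomposition reads $h_A=Ge_A$. Let $A\subseteq A'$. By symmetry, $\langle e_{A'},h_A\rangle=\langle h_{A'},e_A\rangle=\capa(A)$, so that
\begin{equation}\label{increment}
\capa(A')-\capa(A)=\langle e_{A'},v_A\rangle.
\end{equation}
Since $Ge_{A'}=1$ on $A'$, and $e_{A'}\le e_A$ on $A$, we also have
\begin{equation}\label{escape}
v_A\le G(e_{A'}\1_{A'\setminus A})\qquad\text{on }A'.
\end{equation}
The strong Markov property and \eqref{increment} show that
\begin{equation}\label{suffices}
v_A\le\eps\text{ on }A'\quad\Longrightarrow\quad h_A\ge(1-\eps)h_{A'}\ \text{ and }\ \capa(A)\ge(1-\eps)\capa(A').
\end{equation}
If $\nu$ is a measure on $A$, then
\begin{equation}\label{caplower}
\nu(A)=\langle G\nu,e_A\rangle\le\capa(A)\max_AG\nu.
\end{equation}
Finally, splitting the sum at distance $(\sum\psi)^{1/d}$ gives
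\begin{equation}\label{bathtub}
G\psi\le C\Big(\sum_z\psi(z)\Big)^{2/d}\qquad\text{whenever }0\le\psi\le1.
\end{equation}

We shall also need a geometric lemma. It adapts to unions of balls Dudley's argument \cite{D} for approximating convex bodies by polytopes.

\begin{lemma}\label{lem-dudley}
Let $Y$ be a finite subset of a ball of radius $4$ in $\R^d$, and $\delta\in(0,1)$. There is $Y'\subseteq Y$ with $|Y'|\le C\delta^{-(d-1)/2}$, such that $\dist(z,Y')\le1+\delta$ whenever $\dist(z,Y)=1$.
\end{lemma}

\begin{proof}
To each $z$ with $\dist(z,Y)=1$, attach a nearest point $y\in Y$, the unit vector $\omega=z-y$, and the midpoint $p=(y+z)/2$. For two such points $z,z'$,
\[
(\|z-y'\|^2-1)+(\|z'-y\|^2-1)=2\langle z-z',y-y'\rangle\le2\|p-p'\|^2.
\]
Both terms on the left are nonnegative, so $\|z-y'\|\le1+\|p-p'\|^2$. We may therefore take a maximal $\sqrt\delta$-separated family of midpoints, and let $Y'$ consist of corresponding points $y$.

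It remains to count this family. We have $\|p'-y\|\ge\|z'-y\|-1/2\ge1/2$, which reads $\langle p'-p,\omega\rangle\ge-\|p-p'\|^2$. Symmetrically, $\langle p'-p,\omega'\rangle\le\|p-p'\|^2$. Split the family into a bounded number of classes, in each of which $p$ and $\omega$ vary by at most $1/4$. If $\omega_0$ is a direction occurring in a class, then $|\langle p'-p,\omega_0\rangle|\le\|p-p'\|/2$ in that class. Its projection on $\omega_0^\perp$ is thus injective, bounded and $\sqrt\delta/2$-separated, so the class has at most $C\delta^{-(d-1)/2}$ elements.
\end{proof}

\section{Proof of Theorems \ref{thm-points} and \ref{thm-balls}}\label{sec-extract}

The subset in \cite{AS} is chosen at random. We instead charge a price for each point and maximize capacity minus total price. That no point is worth removing gives $(i)$, and that no point is worth adding gives $(ii)$.

\subsection{The case $r=1$}

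\underline{Reversible chains}. Consider a transient chain with reversible measure $\pi$ and Green function $G(x,y)$. Define $\capa(A)=\sum_x\pi(x)e_A(x)$ and take scalar products with respect to $\pi$. Then \eqref{increment}--\eqref{suffices} hold with the same proofs, and $\capa(\{x\})=\pi(x)/G(x,x)$.

Let $x\notin A$ and $A'=A\cup\{x\}$. By \eqref{increment}, the increment of capacity is $\pi(x)e_{A'}(x)v_A(x)$. By \eqref{escape}, $v_A(x)\le G(x,x)e_{A'}(x)$. Therefore
\begin{equation}\label{sandwich}
v_A(x)^2\le\frac{\capa(A')-\capa(A)}{\capa(\{x\})}\le\big(G(x,x)e_{A'}(x)\big)^2.
\end{equation}
Choose $U\subseteq\Lambda$ maximizing
\[
\capa(U)-\eps^2\sum_{x\in U}\capa(\{x\}).
\]
For $x\in U$, compare $U$ with $U\setminus\{x\}$. The right inequality in \eqref{sandwich} gives $G(x,x)e_U(x)\ge\eps$, which is $(i)$. For $x\in\Lambda\setminus U$, compare $U$ with $U\cup\{x\}$. The left inequality gives $v_U(x)\le\eps$. Now $(ii)$ and \eqref{tradeoff} follow from $(i)$ and \eqref{suffices}.

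\noindent\underline{General chains}. We scan $\Lambda$ twice, in the spirit of the semi-kernel theorem of Chv\'atal and Lov\'asz \cite{CL}. First go through $\Lambda$ in any order, and retain a point if the chain started there avoids the points already retained with probability at least $\eps$. Let $A=\{x_1,\dots,x_k\}$ be the result, in order of selection. Then $h_A\ge1-\eps$ on $\Lambda$.

Next, for $i=k,\dots,1$, delete $x_i$ if the chain started there avoids the other points still present with probability less than $\eps^2$. Let $U$ be what remains. We have $v_{U\setminus\{x\}}(x)\ge\eps^2$ for $x\in U$. Since \eqref{escape} does not use reversibility, this gives $(i)$ with $\eps^2$.

Let $s=\max_Av_U$. If $x_i$ was deleted, the other points present at that time belonged to $U\cup\{x_1,\dots,x_{i-1}\}$. Distinguishing whether or not the chain hits $\{x_1,\dots,x_{i-1}\}$, we get $v_U(x_i)\le\eps^2+(1-\eps)s$. Hence $s\le\eps$, and $h_U\ge(1-\eps)h_A\ge(1-\eps)^2h_\Lambda$.

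\noindent\underline{Optimality}. Let $\Lambda=B_D(0)$. Suppose that $U\subseteq\Lambda$ satisfies $\capa(U)\ge a|U|/g$ and $\capa(U)\ge b\capa(\Lambda)$, with $a,b>0$. Let $\mu=e_U/\capa(U)$ and $g_k=\sum_{j<2k}\bP(S_j=0)$. From $G=\sum_{j<2k}P^j+P^kGP^k$ and \eqref{variational},
\[
\frac1{\capa(U)}=\langle\mu,G\mu\rangle\ge g_k\sum_x\mu(x)^2+\langle P^k\mu,GP^k\mu\rangle\ge\frac{g_k}{|U|}+\frac1{\capa(B_{D+k}(0))}.
\]
Thus $1\ge ag_k/g+b\capa(B_D(0))/\capa(B_{D+k}(0))$. Letting $D\to\infty$ and then $k\to\infty$ yields $a+b\le1$. This proves Theorem \ref{thm-points}.\qed

\begin{remark}\label{rem-alpha}
For $r=1$, the last argument shows that \eqref{AS} forces $\alpha g+\alpha^2\le1$. The positive root of $\alpha g+\alpha^2=1$ is admissible. Indeed, draw $k=\lceil\alpha\capa(\Lambda)\rceil\le|\Lambda|$ independent points from $e_\Lambda/\capa(\Lambda)$. Their empirical measure has mean energy $g/k+(k-1)/(k\capa(\Lambda))\le(g+\alpha)/k$. Take an outcome with at most this energy, and complete it to a set $U\subseteq\Lambda$ of $k$ points. By \eqref{variational}, $\capa(U)\ge k/(g+\alpha)=\alpha|U|$.
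\end{remark}

\subsection{The general case $r\ge1$}

Let $\Lambda=B_r(\C)$. Apply Theorem \ref{thm-points} to $\Lambda$, and for each extracted site choose a center whose ball contains it. If $U$ is the set of chosen centers and $W\subseteq U$, then $B_r(W)$ contains at least $|W|$ extracted sites. So $\capa(B_r(W))\ge\eps|W|/g$. This gives $(i)$ and $(ii)$ with $\alpha=\eps r^{2-d}$, for all $r$.

In the remaining cases we may assume that $r$ is larger than a constant. For a set of centers $W$, we abbreviate $v_{B_r(W)}$ and $e_{B_r(W)}$ to $v^W$ and $e^W$. Put $\varphi(z)=(1+\|z\|/r)^{2-d}$. To get $(i)$ with a given $\alpha$, it suffices to show that
\begin{equation}\label{potential}
\sum_{y\in U}\varphi(z-y)\le C/\alpha\qquad\text{for all }z.
\end{equation}
Indeed, $h_{B_r(y)}\le C\varphi(\cdot-y)$, and we can apply \eqref{caplower} to $\nu=\sum_{y\in W}e_{B_r(y)}$.

\noindent\underline{Step 1: a separated subset}. Call a set separated if its mutual distances are at least $4r$. Suppose that $W'=W\cup\{x\}$ is separated, with $x\notin W$. Set
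\[
m=r^{2-d}e^{W'}(B_r(x)),\qquad\Delta=r^{2-d}\big(\capa(B_r(W'))-\capa(B_r(W))\big).
\]
By Harnack's inequality, $v^W\asymp v^W(x)$ on $B_r(x)$. So $\Delta\asymp m\,v^W(x)$ by \eqref{increment}. Integrating \eqref{escape} against $e_{B_r(x)}$ gives $v^W(x)\le Cm$. Thus $c\,v^W(x)^2\le\Delta\le Cm^2$.

Let $X$ maximize $\capa(B_r(X))-c_1\eps^2r^{d-2}|X|$ among separated subsets of $\C$, and set $m_x=r^{2-d}e^X(B_r(x))$ for $x\in X$. If $c_1$ is a small constant, adding or removing one point shows that
\begin{align}
&v^X\le\eps\ \text{ on }B_r(y),&&\text{if }y\in\C\text{ and }\dist(y,X)\ge4r,\label{far}\\
&c\max\big(\eps,v^{X\setminus\{x\}}(x)\big)\le m_x\le C,&&\text{if }x\in X.\label{mass}
\end{align}
The upper bound on $m_x$ holds because $e^X\le e_{B_r(x)}$ on $B_r(x)$. Also, since $Ge^X\le1$,
\begin{equation}\label{masspot}
\sum_{x\in X}m_x\varphi(z-x)\le C\qquad\text{for all }z.
\end{equation}
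If $\C$ is separated, take $U=X$. Then \eqref{far} and \eqref{suffices} give $(ii)$, while \eqref{mass} and \eqref{masspot} give \eqref{potential} with $\alpha=\eps$.

\noindent\underline{Step 2: overlapping balls}. Assume now $\eps r\ge C_0$. For $x\in X$, let $w_x$ be the sum of $m_{x'}$ over $x'\in X\cap B_{20r}(x)$. Then $c\eps\le w_x\le C$, and \eqref{masspot} holds with $w_x$ in place of $m_x$. We claim that
\begin{equation}\label{localmax}
v^X\le Cw_x\qquad\text{on }B_{10r}(x).
\end{equation}
Indeed, let $z\in B_{10r}(x)$, and let $x'$ be a point of $X$ nearest to $z$, so that $x'\in B_{20r}(x)$. Every point of the segment $[x',z]$ has $x'$ as a nearest point in $X$, and hence lies at distance at least $2r$ from $X\setminus\{x'\}$. Harnack's inequality along this segment and \eqref{mass} give $v^X(z)\le v^{X\setminus\{x'\}}(z)\le Cm_{x'}$.

Let $\C_x=\C\cap B_{4r}(x)$ and $\delta_x=c_2\eps/w_x$, where $c_2$ is small enough that $\delta_x\le1/2$. Let $U_x\subseteq\C_x$ be given by Lemma \ref{lem-dudley}, scaled by $r$, with precision $\delta_x$. Set $U=X\cup\bigcup_{x\in X}U_x$. Since $(d-1)/2\ge1$ and $w_x\le C$,
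\[
\sum_{y\in U}\varphi(z-y)\le C\sum_{x\in X}(w_x/\eps)^{(d-1)/2}\varphi(z-x)\le C\eps^{-(d-1)/2}.
\]
This is \eqref{potential}.

For $(ii)$ we show that $v^U\le\eps$ on $\Lambda$. By the Markov property, it is enough to consider $z\in\Lambda$ with a neighbor outside $\Lambda$. Say $z\in B_r(y)$, with $y\in\C$. By \eqref{far} we can assume that $y\in\C_x$ for some $x\in X$. The edge from $z$ to its neighbor then contains a point at distance exactly $r$ from $\C_x$. So $\|z-y'\|\le(1+\delta_x)r+1$ for some $y'\in U_x$. By optional stopping for $G(\cdot-y')$, the walk from $z$ leaves $B_{2r}(y')$ before hitting $B_r(y')$ with probability at most $C(\delta_x+1/r)$. Together with \eqref{localmax}, this gives
\[
v^U(z)\le C(\delta_x+1/r)w_x\le Cc_2\eps+C/r\le\eps,
\]
when $c_2$ is small and $C_0$ is large. We conclude with \eqref{suffices}.

\noindent\underline{Step 3: optimality}. For an integer $D\ge r$, take $b=\lceil r\rceil-1$ and
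\[
\C=\Z^d\cap([-D,0]\times[-D,D]^{d-1}),\qquad F=\Z^d\cap(\{b\}\times[-D,D]^{d-1}).
\]
Then $F\subseteq\Lambda\subseteq\{z_1\le b\}$ and $\capa(\Lambda)\asymp D^{d-2}$. By gambler's ruin, a walk started at height $b+i$, with $1\le i\le D$, avoids $\Lambda$ with probability at least $ci/D$. Hence $e_\Lambda\ge c/D$ on $F$.

Let $U\subseteq\C$ and $1\le j\le D$. If $z\in F$ is at distance at least $j$ from $B_r(U)$, then $v^U(z)\ge cj/D$. Indeed, with probability $1/(2d)$ the walk first reaches sup-distance $\lceil j/(2\sqrt d)\rceil$ from $z$ in the upward direction. If half of $F$ is at distance at least $j$ from $B_r(U)$, then \eqref{increment} therefore gives
\[
\capa(\Lambda)-\capa(B_r(U))\ge c_3\,(j/D)\capa(\Lambda).
\]
So if $U$ satisfies \eqref{retain} and $c_3j/D>\eps$, at least half of $F$ is at distance less than $j$ from $B_r(U)$.

When $\eps r\ge C_0$ and $\eps$ is small, take $D=\lceil r\rceil$ and $j=\lceil2\eps D/c_3\rceil\le C\eps r$. Since $(r+j)^2-b^2\le Crj$, each ball is within distance $j$ of at most $C(rj)^{(d-1)/2}$ sites of $F$. Hence $|U|\ge c\eps^{-(d-1)/2}$, while $\capa(B_r(U))\le Cr^{d-2}$.

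When $r^2=b^2+1$ and $\eps r$ is small, take $j=1$ and $D=\lfloor c_3/(2\eps)\rfloor\ge r$. Each ball contains at most one site of $F$, so $|U|\ge|F|/2\ge c\capa(\Lambda)/\eps$. This completes the proof of Theorem \ref{thm-balls}.\qed

\section{Counting the extracted subsets}\label{sec-count}

A union bound over the location of one extracted subset costs a factor polynomial in $n$ for each of its points. We avoid this loss by dividing the expected number of such subsets by the number that must be present.

\subsection{Many subsets can be extracted}

Given a nonnegative kernel $\kappa$, call a finite set $U$ \emph{$\eta$-sparse for $\kappa$} if
\[
\sum_{y\in U\setminus\{x\}}\kappa(x,y)\le\eta\qquad\text{for all }x\in U.
\]
This property passes to subsets. For $\kappa=G$ it implies $\capa(U)\ge|U|/(g+\eta)$, by \eqref{caplower}. The next result uses the random selection of \cite{AS}, followed by a deletion step.

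\begin{proposition}\label{prop-many}
Let $\Lambda$ be finite and $\kappa:\Lambda^2\to[0,b]$. Let $p:\Lambda\to[0,1]$ have total mass $\mu>0$ and satisfy $\sum_y\kappa(x,y)p(y)\le s$ for all $x\in\Lambda$. For $\eps\in(0,1/2)$, set
\[
\eta=s+\sqrt{bs/\eps},\qquad k=\lceil(1-2\eps)\mu\rceil.
\]
Then $\Lambda$ has at least $\frac{\eps^2\mu}{1+\mu}(\max p)^{-k}$ subsets of size $k$ that are $\eta$-sparse for $\kappa$.
\end{proposition}

\begin{proof}
Put each $x$ in $\cU$ independently with probability $p(x)$. The sum $\sum_{y\in\cU\setminus\{x\}}\kappa(x,y)$ is independent of $\{x\in\cU\}$, and has mean at most $s$ and variance at most $bs$. It thus exceeds $\eta$ with probability at most $\eps$. Delete from $\cU$ all points where this happens. The remaining set $\cU'$ is $\eta$-sparse, with $\bE|\cU'|\ge(1-\eps)\mu$ and $\bE|\cU'|^2\le\mu^2+\mu$. In particular $\bE[|\cU'|;|\cU'|\ge k]\ge\eps\mu$, and by Cauchy--Schwarz, $\bP(|\cU'|\ge k)\ge\eps^2\mu/(1+\mu)$. On this event $\cU$ contains an $\eta$-sparse set of size $k$. But a given set of size $k$ lies in $\cU$ with probability at most $(\max p)^k$.
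\end{proof}

\subsection{Time spent in a sparse family of cubes}

From now on $r$ is an integer, $Q=Q_r(0)$, and
\[
t=\rho r^d,\qquad u=\rho r^{d-2},\qquad\Lambda_n=r^{-1}\C_n(r,\rho),\qquad V(U)=\bigcup_{x\in U}Q_r(rx).
\]
The bounds on $G$ give
\begin{equation}\label{cubes}
G\1_{Q_r(ry)}(z)\le Cr^2G(x-y)\qquad\text{for }z\in Q_r(rx).
\end{equation}
For $\xi\ge0$, let $\zeta$ be independent of the walk, with $\bP(\zeta\ge j)=e^{-\xi j}$, and set $G_\xi(z)=\sum_je^{-\xi j}\bP(S_j=z)$. If $G_{\xi,V}$ is the matrix $(G_\xi(z-z'))_{z,z'\in V}$, Kac's moment formula states that
\begin{equation}\label{kac}
\bE_z\big[e^{\beta\ell_\zeta(V)}\big]=\sum_{j\ge0}(1-e^{-\beta})^j\,(G_{\xi,V}^j1)(z),\qquad z\in V,\ \beta\ge0.
\end{equation}
It follows by expanding $(1-w)^{-\ell}$ with $w=1-e^{-\beta}$, since the coefficient of $w^j$ counts nondecreasing $j$-tuples of visits. By the Markov property, a bound on \eqref{kac} that is uniform on $V$ holds for all starting points.

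\begin{lemma}\label{lem-moment}
We have $\lambda_r\asymp r^{-2}$, and
\begin{equation}\label{tail}
\bP_z(\ell_\infty(Q)>j)\asymp e^{-\lambda_rj}\qquad\text{for }z\in Q\text{ and integers }j\ge0.
\end{equation}
For $\delta\in(0,1)$ and $\beta=(1-\delta/4)\lambda_r$, there are $\eta,A>0$, depending only on $d$ and $\delta$, such that $\sup_z\bE_z[e^{\beta\ell_\infty(V(U))}]\le A$ whenever $U$ is $\eta$-sparse for $G$.
\end{lemma}

\begin{proof}
Let $\chi$ be the top eigenvalue of $G_{0,Q}$, and $\psi>0$ its eigenvector with $\max\psi=1$. The row sums are of order $r^2$, so $\chi\asymp r^2$. Also $\chi\ge g>1$. By \eqref{bathtub} at a maximum of $\psi$, we have $\sum\psi\ge cr^d$. Hence $\psi=\chi^{-1}G\psi\ge c$ on $Q$.

The walk observed at its visits to $Q$ has a substochastic transition matrix $\Pi$, with $(I-\Pi)^{-1}=G_{0,Q}$. So $\Pi\psi=(1-1/\chi)\psi$ and $\bP_z(\ell_\infty(Q)>j)=\Pi^j1(z)\asymp(1-1/\chi)^j$. This proves the first assertions, with $1-e^{-\lambda_r}=1/\chi$.

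Let $\Psi$ be the function on $V=V(U)$ that equals a translate of $\psi$ on each cube. By \eqref{cubes}, $G_{0,V}\Psi\le(1+C\eta)\chi\Psi$. Thus $G_{0,V}^j1\le C(1+C\eta)^j\chi^j$. As $\lambda_r$ is bounded,
\[
(1-e^{-\beta})\chi=\frac{1-e^{-\beta}}{1-e^{-\lambda_r}}\le1-c\delta.
\]
For small $\eta$, the series \eqref{kac} with $\xi=0$ is therefore bounded.
\end{proof}

Assume $n\ge r^2$. Let $\cG$ be the event that the walk visits at most $N=\lfloor C_1n/r^2\rfloor$ cubes $Q_r(rx)$ up to time $n$. For a suitable $C_1$,
\begin{equation}\label{good}
\bP(\cG^c)\le e^{-n/r^2}.
\end{equation}
To see this, cut the path each time it has moved by $r$ in sup-norm. Each piece meets at most $3^d$ cubes. The durations $T_i$ of the pieces are i.i.d., and $\bP(T_1\le r^2/2)\le1/2$ by Doob's inequality. Hence $\bE[e^{-T_1/r^2}]\le e^{-c}$ and $\bP(T_1+\dots+T_j\le n)\le e^{n/r^2-cj}$.

\begin{proposition}\label{prop-scatter}
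Assume \eqref{cond} and $n\ge r^2$. There is $c=c(d,\delta)>0$ such that for $\sigma\in(0,1]$, $u\ge u_0(d,\delta,\sigma)$ and $\Gamma\ge1$,
\[
\bP\big(\cG,\ \exists\,\Lambda\subseteq\Lambda_n:\ |\Lambda|\ge\sigma L,\ G\1_\Lambda\le\Gamma\big)\le\exp(-c\,u\,\sigma L/\Gamma).
\]
\end{proposition}

\begin{proof}
Take $\beta,\eta,A$ from Lemma \ref{lem-moment}. Here sparse means $\eta$-sparse for $G$. Let $Z_k$ be the number of sparse subsets of $\Lambda_n$ of size $k$.

We index cubes by their order of discovery. Let $Q_r(rY_j)$ be the $j$-th cube visited, and $\tau_j$ the time of its first visit. Fix $j_1<\dots<j_k$ and put $U_i=\{Y_{j_1},\dots,Y_{j_i}\}$. Then $\ell_\infty(V(U_k))=\sum_i\ell^{(i)}$, where $\ell^{(i)}$ is the time spent in $V(U_i)$ during $[\tau_{j_i},\tau_{j_{i+1}})$, and $\tau_{j_{k+1}}=\infty$. The set $U_i$ is known at time $\tau_{j_i}$, and it is sparse if $U_k$ is. The strong Markov property at $\tau_{j_k},\dots,\tau_{j_1}$ gives
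\[
\bE\big[e^{\beta\ell_\infty(V(U_k))};\ U_k\text{ sparse}\big]\le A^k.
\]
Summing over the indices with $j_k\le N$, we get
\begin{equation}\label{firstmoment}
\bE[Z_k;\cG]\le(eAN/k)^ke^{-\beta tk}.
\end{equation}

On the event in the statement, we may take $|\Lambda|=L':=\lceil\sigma L\rceil$. Fix $s\in(0,1)$ with $s+2\sqrt{gs}\le\eta$. Apply Proposition \ref{prop-many} with $\kappa=G$, $p\equiv s/\Gamma$ and $\eps=1/4$, so that $\mu=sL'/\Gamma$ and $k=\lceil\mu/2\rceil$. It gives $Z_k\ge\frac1{32}(L'/2k)^k$; when $\mu<1$, note that $k=1$. By Markov's inequality, \eqref{firstmoment} and \eqref{cond}, the probability to be bounded is at most
\[
32\Big(\frac{2eAN}{L'}e^{-\beta t}\Big)^k\le32\Big(\frac{2eAC_1}\sigma e^{-\delta\lambda_rt/4}\Big)^k.
\]
We conclude since $\lambda_rt\asymp u$ and $k\ge s\sigma L/(2\Gamma)$.
\end{proof}

\section{Application to Folding, and proof of Theorems \ref{thm-range} and \ref{thm-sharp}}\label{sec-fold}

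Set $K=L^{1-2/d}$ and $R=rL^{1/d}$, so that the speed is $uK=\rho R^{d-2}$. The upper bound in \eqref{twosided} follows at once from \eqref{good} and Proposition \ref{prop-scatter}. We take $\sigma=1$ and, by \eqref{bathtub}, $\Gamma=CL^{2/d}$, and we use $n/r^2\ge uL$. We now prove the sharp upper bound, then the lower bound, and finally the remaining assertions.

\subsection{The upper bound}

We work under the hypotheses of Theorem \ref{thm-sharp}. For $m\ge0$, let
\[
\cE_m(f)=\cE(f)+m\int f^2,\qquad I_m=\min\{\cE_m(f):f\ge1\text{ on }\bB\}.
\]
Let $\mathsf G_m$ be the Green function of $m-\Delta/(2d)$ on $\R^d$. The minimizer for $I_m$ equals $1$ on $\bB$. Outside $\bB$ it is a multiple of $\mathsf G_m$, and so is smaller than $1$.

The function $J$ is positive, finite, convex and nonincreasing on $(1,\infty)$. If $\theta<\infty$, let $-m$ be a subgradient of $J$ at $\theta$. If $\theta=\infty$, let $m=0$ and $m\theta=0$. Since $I_m=\inf_{1<\theta'<\infty}(J(\theta')+m\theta')$, in both cases
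\begin{equation}\label{dual}
J(\theta)=I_m-m\theta.
\end{equation}
This $m$ is fixed from now on.

To use Proposition \ref{prop-many}, we need a substitute for the equilibrium measure that has a bounded density. Kac's scattering length \cite{K} provides one. Let $W$ be Brownian motion with generator $\Delta/(2d)$, killed at rate $m$. For a bounded Borel set $E\subset\R^d$ and $M>0$, let
\[
h(x)=1-\bE_x\exp\Big(-M\int_0^\infty\1_E(W_s)\,ds\Big),\qquad\nu_E=M\1_E(1-h),\qquad\Sigma_M(E)=\int\nu_E.
\]
The Markov property gives $h=\mathsf G_m*\nu_E$. Hence $\cE_m(h)=\int h\,\nu_E$, and
\begin{equation}\label{scatter}
\Sigma_M(E)=\cE_m(h)+M\int_E(1-h)^2.
\end{equation}

\begin{lemma}\label{lem-iso}
Suppose that $|E_j|\to1$, $M_j\to\infty$ and $\limsup\Sigma_{M_j}(E_j)\le I_m$. Then $\Sigma_{M_j}(E_j)\to I_m$, and $\inf_z|E_j\triangle(z+\bB)|\to0$.
\end{lemma}

\begin{proof}
Let $h_j$ be the function attached to $(E_j,M_j)$, and $f_j=\min(1,h_j/(1-M_j^{-1/3}))$. By \eqref{scatter}, $f_j=1$ on a set $E_j'\subseteq E_j$ with $|E_j\setminus E_j'|\to0$, and $\cE_m(f_j)\le(1+o(1))\Sigma_{M_j}(E_j)$. After a dilation by a factor tending to one, we may assume $|E'_j|=1$. The symmetric decreasing rearrangement $f_j^*$ then equals $1$ on $\bB$. By the P\'olya--Szeg\H o inequality,
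\begin{equation}\label{PS}
I_m\le\cE_m(f_j^*)\le\cE_m(f_j)\le(1+o(1))\Sigma_{M_j}(E_j).
\end{equation}
So all these terms tend to $I_m$. By the parallelogram identity and Sobolev's inequality, $f_j^*$ converges to the minimizer in $L^{2d/(d-2)}$.

For the second claim we pass the asymmetry to level sets, an idea going back to \cite{HN}. Suppose that $\inf_z|E'_j\triangle(z+\bB)|\ge3\eps$ along a subsequence. The minimizer is smaller than $1$ off $\bB$, so there is $s\in(0,1)$ with $|\{f_j>s\}|\le1+\eps$ for large $j$. For $\tau\in(s,1)$, the set $O_\tau=\{f_j>\tau\}$ contains $E_j'$. It therefore differs by at least $\eps$ in measure from every ball of the same volume.

The quantitative isoperimetric inequality \cite{FMP} states that $\Per(O)\ge(1+ca^2)\Per(O^*)$, where $O^*$ is a ball of volume $|O|$ and $a=\inf_z|O\triangle(z+O^*)|/|O|$. By the coarea formula and Cauchy--Schwarz,
\[
\int_{\{f_j>s\}}|\nabla f_j|^2\ge\int_s^1\frac{\Per(O_\tau)^2}{-\frac d{d\tau}|O_\tau|}\,d\tau\ge(1+c\eps^2)\int_s^1\frac{\Per(O_\tau^*)^2}{-\frac d{d\tau}|O_\tau|}\,d\tau=(1+c\eps^2)\int_{\{f^*_j>s\}}|\nabla f_j^*|^2.
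\]
The last integral is at least $c(1-s)^2$, by Sobolev's inequality. Adding the P\'olya--Szeg\H o inequality for $\min(f_j,s)$, we see that $\cE_m(f_j)-\cE_m(f_j^*)$ stays away from zero. This contradicts \eqref{PS}.
\end{proof}

We now return to the lattice. For $\Lambda\subset\Z^d$, let $E(\Lambda)=L^{-1/d}(\Lambda+[-1/2,1/2)^d)$, which has volume $|\Lambda|/L$. Define
\[
\kappa(x,y)=r^{-2}\max_{z\in Q_r(rx)}\sum_{z'\in Q_r(ry)}G_{m/R^2}(z-z').
\]
By \eqref{cubes}, $\kappa$ is bounded by a constant $b$.

\begin{lemma}\label{lem-discrete}
Fix $M$. If $|\Lambda|\le L$, there is $q:\Lambda\to[0,MK/L]$ with total mass $K\Sigma_M(E(\Lambda))$, such that $\sum_y\kappa(x,y)q(y)\le1+o(1)$ as $L\to\infty$, uniformly in $x$, $r$ and $\Lambda$.
\end{lemma}

\begin{proof}
By scaling, $\mathsf G_\xi(w)=\|w\|^{2-d}\Phi(\xi\|w\|^2)$, where $\Phi$ is continuous on $[0,\infty)$ and decreases to zero. As $\|z\|\to\infty$,
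\[
G_\xi(z)=\|z\|^{2-d}\big(\Phi(\xi\|z\|^2)+o(1)\big),\qquad\text{uniformly in }\xi\ge0.
\]
For a fixed value of $\xi\|z\|^2$, this follows from the local central limit theorem and the Gaussian upper bound. Uniformity follows from monotonicity in $\xi$. So for $\eps>0$ there is $D$ such that, if $\|x-y\|\ge D$ and $w\in L^{-1/d}x-E(\{y\})$,
\[
\kappa(x,y)\le K^{-1}\big(\mathsf G_m(w)+\eps\|w\|^{2-d}\big).
\]
Here we used $(R/r)^{d-2}=K$, and $\|z-z'\|=(1+O(1/D))R\|w\|$ for $z,z'$ as in the definition of $\kappa$.

Take $q(y)=K\int_{E(\{y\})}\nu_{E(\Lambda)}$. Since $\mathsf G_m*\nu_{E(\Lambda)}\le1$ and $|E(\Lambda)|\le1$, we obtain
\[
\sum_y\kappa(x,y)q(y)\le1+CM\eps+CD^dMK/L.
\]
As $K/L\to0$ and $\eps$ is arbitrary, the lemma follows.
\end{proof}

\begin{proposition}\label{prop-upper}
Fix $M,\gamma>0$ and $\sigma\in(0,1)$. Outside an event of probability at most $\exp(-(\gamma-m\theta+o(1))uK)$, every $\Lambda\subseteq\Lambda_n$ with $|\Lambda|=L$ has a subset $\Lambda'$ with
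\[
|\Lambda'|\ge(1-\sigma)L\qquad\text{and}\qquad\Sigma_M(E(\Lambda'))<\gamma.
\]
\end{proposition}

\begin{proof}
By \eqref{good}, $\bP(\cG^c)\le e^{-uL}$ for large $n$, so we may work on $\cG$.

We first confine most of $\Lambda$ to a few boxes. For small $\tau>0$, partition $\Z^d$ into boxes of side $\lceil L^{1/d}/\tau\rceil$. Let $\Lambda'$ be the part of $\Lambda$ lying in boxes that contain more than $\tau L$ of its points. Using \eqref{bathtub} for the $3^d$ nearest boxes, and the decay of $G$ for the others,
\[
G\1_{\Lambda\setminus\Lambda'}\le C(\tau L)^{2/d}+C\tau^{d-2}L^{2/d}\le C(\tau L)^{2/d}.
\]
By Proposition \ref{prop-scatter}, we can fix $\tau$ so that $|\Lambda\setminus\Lambda'|<\sigma L$ for all $\Lambda$, except with probability $e^{-\gamma uK}$.

On $\cG$ we have $\Lambda_n\subseteq[-N,N]^d$. So $\Lambda'$ lies in a union $\cO$ of at most $1/\tau$ boxes meeting this cube, and $|\cO|\le C_\tau L$. By \eqref{cond}, $\log N\le C+\log L+Cu=o(uK)$. There are thus only $e^{o(uK)}$ choices for $\cO$. It remains to bound, for a fixed $\cO$, the probability of
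\[
\mathcal A=\{\exists\,\Lambda'\subseteq\Lambda_n\cap\cO:\ |\Lambda'|\le L,\ \Sigma_M(E(\Lambda'))\ge\gamma\}.
\]

Fix $\eps\in(0,1/5)$, and then $s$ so large that $b+\sqrt{bs/\eps}\le\eps s$. Put $\mu=(1-\eps)s\gamma K$ and $k=\lceil(1-2\eps)\mu\rceil$. Let $\mathcal F$ be the family of sets $U\subseteq\cO$ of size $k$ with
\[
G_{m/R^2}\1_{V(U)}\le(1+\eps)sr^2\qquad\text{on }V(U).
\]
On $\mathcal A$, take $q$ from Lemma \ref{lem-discrete} for $\Lambda'$, and let $p$ be its multiple of mass $\mu$. Then $p\le(1-\eps)sq$. So for large $n$ we have $\sum_y\kappa(x,y)p(y)\le s$ and $p\le sMK/L\le1$. By Proposition \ref{prop-many}, at least $\frac12\eps^2(L/(sMK))^k$ members of $\mathcal F$ are contained in $\Lambda_n$.

On the other hand, fix $U\in\mathcal F$. Formula \eqref{kac}, with $\xi=m/R^2$ and $\beta=(1-\eps)/((1+\eps)sr^2)$, gives $\bE[e^{\beta\ell_\zeta(V(U))}]\le1/\eps$. Since $\bP(\zeta\ge n)=e^{-mn/R^2}$,
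\[
\bP(U\subseteq\Lambda_n)\le\eps^{-1}\exp(mn/R^2-\beta tk)\le\exp\big(-((1-5\eps)\gamma-m\theta+o(1))uK\big).
\]
By Markov's inequality, $\bP(\mathcal A)$ is at most this bound multiplied by
\[
\frac2{\eps^2}\Big(\frac{eC_\tau L}k\Big)^k\Big(\frac{sMK}L\Big)^k=e^{O(K)}=e^{o(uK)}.
\]
As $\eps$ is arbitrary, the proof is complete.
\end{proof}

If $0<\gamma<I_m$, Lemma \ref{lem-iso} provides $M$ and $\sigma$ such that $\Sigma_M(E)\ge\gamma$ whenever $1-\sigma\le|E|\le1$. The event $\{|\Lambda_n|>L\}$ is then contained in the exceptional event of Proposition \ref{prop-upper}. Letting $\gamma\uparrow I_m$ and using \eqref{dual}, we obtain
\begin{equation}\label{upper}
\bP(|\Lambda_n|>L)\le\exp\big(-(J(\theta)+o(1))uK\big).
\end{equation}

\subsection{Lower bound}

Call $f:\R^d\to[0,1]$ a \emph{profile} if it is smooth, radially nonincreasing, compactly supported, and equal to $1$ on a neighborhood of $\bB$. We use the classical change of measure of Donsker and Varadhan (compare the tilted walks of \cite{CN}). What has to be checked is that it fills individual cubes, uniformly in $r$.

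\begin{proposition}\label{prop-lower}
For any profile $f$ and $\eps\in(0,1]$, there is $C$ such that, if $L\ge C$, $u\ge C$ and $n\ge(1+\eps)\rho R^d\int f^2$, then
\[
\bP(|\Lambda_n|>L)\ge\exp\big(-(1+\eps)\cE(f)\,uK\big).
\]
\end{proposition}

\begin{proof}
Here constants may depend on $f$ and $\eps$, and $o(1)$ refers to $\min(u,L)\to\infty$. Let $F(x)=f(x/R)$. Consider the chain on $\{F>0\}$ with conductance $F(x)F(y)/(2d)$ on each edge $\{x,y\}$, and let $\widetilde P$ be its transition operator. Its invariant probability is $\pi=F\cdot PF/Z$, where $Z=\langle F,PF\rangle\sim R^d\int f^2$. Its Dirichlet form is $\cD/Z$, where
\[
\cD(h)=\frac1{2d}\sum_{\{x,y\}}F(x)F(y)(h(x)-h(y))^2.
\]
Let $\widetilde\bP$ be the law of the stationary chain up to time $T=\lceil(1+\eps/2)\rho Z\rceil$. Its density with respect to $\bP_\pi$ is $\frac{F(S_T)}{F(S_0)}\prod_{j<T}\frac F{PF}(S_j)$. Its relative entropy is therefore
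\begin{equation}\label{entropy}
\mathcal H=T\sum_x\pi(x)\log\frac{F(x)}{PF(x)}\le\frac TZ\langle F,F-PF\rangle=\big(1+\eps/2+o(1)\big)\cE(f)\,uK.
\end{equation}

Fix $a>1$ such that $f=1$ on a neighborhood of $a\bB$. There are $(a^d+o(1))L$ cubes $Q'=Q_r(rx)$ inside $aR\bB$. For each of them and every function $h$, we show below that
\begin{equation}\label{poincare}
(h_{Q'}-\pi(h))^2\le Cr^{2-d}\,\cD(h),
\end{equation}
where $h_{Q'}$ is the average of $h$ over $Q'$. Let $\phi=\1_{Q'}-\pi(Q')$. By the spectral theorem and \eqref{poincare}, under $\widetilde\bP$,
\[
\var\ell_T(Q')\le2(T+1)\langle\phi,(I-\widetilde P)^{-1}\phi\rangle_\pi=2(T+1)\sup_h\frac{\langle\phi,h\rangle_\pi^2}{\cD(h)/Z}\le CT\pi(Q')^2r^{2-d}Z.
\]
The mean of $\ell_T(Q')$ is $(T+1)r^d/Z\ge(1+\eps/2)t$, and its variance is at most $C/u$ times the square of the mean. So $\widetilde\bP(\ell_T(Q')<t)\le C/u$. By Markov's inequality for the number of such cubes, $\mathcal A=\{|\Lambda_T|>L\}$ has $\widetilde\bP$-probability $1-o(1)$. The entropy inequality gives
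\begin{equation}\label{entropy2}
\log\bP_\pi(\mathcal A)\ge-(\mathcal H+\log2)/\widetilde\bP(\mathcal A).
\end{equation}
The event $\mathcal A$ is invariant under translations by $r\Z^d$, so $\bP_\pi(\mathcal A)\le Cr^{-d}\sum_{z\in Q}\bP_z(\mathcal A)$. For $j=dr^2$ and $z\in Q$, we have $\bP(S_j=z)+\bP(S_{j+1}=z)\ge cr^{-d}$. Since $T+j+1\le n$, we get $\bP(|\Lambda_n|>L)\ge c\,\bP_\pi(\mathcal A)$. With \eqref{entropy} and \eqref{entropy2}, this gives the stated bound.

It remains to prove \eqref{poincare}. We use the Poincar\'e inequality on a lattice cube $D$ of side $l$, namely $\sum_D(h-h_D)^2\le Cl^2\sum_{\{x,y\}\subset D}(h(x)-h(y))^2$. Take a centered cube $D\subset R\bB$ with side of order $R$. Let $\hat x$ be obtained by dividing the coordinates of $x$ by a large constant and rounding toward zero, so that $\hat x\in D$ whenever $F(x)>0$. Join $x$ to $\hat x$ by changing one coordinate after the other. These paths have length at most $CR$, each edge lies on at most $CR$ of them, and $F\ge F(x)$ along the path from $x$. By Cauchy--Schwarz, $\sum_xF(x)^2(h(x)-h(\hat x))^2\le CR^2\cD(h)$. The map $x\mapsto\hat x$ has bounded multiplicity, so the Poincar\'e inequality on $D$ yields
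\[
\sum_xF(x)^2\bar h(x)^2\le CR^2\cD(h),\qquad\text{where }\bar h=h-h_D.
\]
For neighbors $x,y$, according to which of $F(x)$ and $F(y)$ is larger,
\[
F(x)F(y)\bar h(x)^2\le F(x)^2\bar h(x)^2+2F(y)^2\bar h(y)^2+2F(x)F(y)(h(x)-h(y))^2.
\]
Summing gives $\var_\pi(h)\le CR^{2-d}\cD(h)$.

Finally, take nested cubes $Q'=Q^0\subset\dots\subset Q^k$, of sides $2^ir$, with $2^kr\asymp R$, on which $F=PF=1$. The Poincar\'e inequality on $Q^{i+1}$ gives $|h_{Q^i}-h_{Q^{i+1}}|\le C(2^ir)^{1-d/2}\cD(h)^{1/2}$. Since $\pi(Q^k)\ge c$, the variance bound gives $|h_{Q^k}-\pi(h)|\le CR^{1-d/2}\cD(h)^{1/2}$. As $d\ge3$, these bounds add up to \eqref{poincare}.
\end{proof}

The lower bound in \eqref{twosided} follows by fixing a profile and replacing $L$ by $\max(L,\lceil C\rceil)$. Next, the infimum of $\cE(f)$ over profiles with $\int f^2<\theta$ equals $J(\theta)$. Indeed, $J$ is continuous on $(1,\infty)$, and a competitor can be truncated to $[0,1]$, rearranged, replaced by $(f-\eps)_+/(1-\eps)$, slightly dilated, and mollified. Proposition \ref{prop-lower} and \eqref{upper} therefore prove \eqref{rate}.

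\subsection{The shape: proof of \eqref{shape}}

Let $0<\eps<\min(1,\theta-1)$. By Lemma \ref{lem-iso}, there are $M$, $\sigma\le\eps$ and $\gamma>I_m$ such that any bounded $E$ with $1-\sigma\le|E|\le1$ and $\Sigma_M(E)<\gamma$ differs from a translate of $\bB$ by at most $\eps$ in measure. Since $\gamma-m\theta>J(\theta)$, the exceptional event of Proposition \ref{prop-upper} has conditional probability tending to zero, by \eqref{rate}.

The same is true of $\{|\Lambda_n|>(1+\eps)L\}$. Indeed, \eqref{upper} applies with $\lfloor(1+\eps)L\rfloor$ in place of $L$, and
\[
(1+\eps)^{1-2/d}J(\theta/(1+\eps))>J(\theta).
\]
Outside these two events, and on $\{|\Lambda_n|>L\}$, we have $|E(\Lambda_n)\triangle(z+\bB)|\le3\eps$ for some $z$. Only $o(L)$ cubes lie within distance $Cr$ of a sphere of radius $R_*$. Scaling by $R$ thus gives \eqref{shape}, and Theorem \ref{thm-sharp} is proved.\qed

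\subsection{Below the threshold}

It remains to prove the last assertion of Theorem \ref{thm-range}. Let $k=\lceil u\rceil$, $s=k^3r^2$ and $T=ks$. Start the walk at $z\in Q$, and let $\sigma_i$ be the time of its $(ir^2+1)$-th visit to $Q$.

The expected number of visits to $Q$ after time $s$ is at most $Cr^ds^{1-d/2}$. Given that there is one, it is at least $cr^2$. So such a visit has probability at most $Ck^{-3/2}$. By \eqref{tail} and the strong Markov property, for $0\le i<k$,
\[
\bP_z(\sigma_k<\infty)\ge ce^{-\lambda_rt},\qquad\bP_z(\sigma_k<\infty,\ \sigma_{i+1}-\sigma_i>s)\le Ck^{-3/2}e^{-\lambda_rt}.
\]
Summing over $i$, we find that for large $u$,
\[
\bP_z(\ell_T(Q)\ge t)\ge p:=ce^{-\lambda_rt}.
\]

Call an index $i$ fresh if $S_{iT}$ lies in a different cube from every $S_{jT}$ with $j<i$. An index fails to be fresh with probability at most $C\sum_{j\ge1}r^d(jT)^{-d/2}\le Ck^{-2d}$. So, with probability tending to one, at least half of the indices $i<I:=\lfloor n/T\rfloor$ are fresh. Given the past, the cube of $S_{iT}$ receives at least $t$ visits during $[iT,(i+1)T]$ with probability at least $p$. The number of the first $\lceil I/2\rceil$ fresh indices for which this happens therefore dominates a binomial variable with mean at least
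\[
pI/2\ge ck^{-4}\,\frac n{r^2}\,e^{-\lambda_rt}\ge ck^{-4}e^{\delta\lambda_rt}L.
\]
Since $\lambda_rt\asymp u$, this mean divided by $L$ tends to infinity. Fresh indices correspond to distinct cubes, so $\bP(|\Lambda_n|>L)\to1$. This completes the proof of Theorem \ref{thm-range}.\qed

\end{document}
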